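\documentclass[12pt]{amsproc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{The complexity of path metrics and algebraic Wasserstein distances}
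\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bubenik, Scott, and Stanley extended the $1$-Wasserstein distance to multiparameter persistence modules by means of a path metric, and asked whether it can be computed effectively. For modules of total dimension $n$, an isomorphism test approximates this metric within a factor of $n$. We prove that over a finite field it is NP-hard to achieve a factor of $n^{1-\eps}$. This holds on every fixed wild grid, such as the $3\times 4$ grid, on every fixed wild quiver, and for all of the algebraic Wasserstein distances. For every other acyclic quiver we give a polynomial-time algorithm with factor $O(n^{2/3})$. Over an arbitrary field, we show that the path metric between finitely presented two-parameter modules is computable if and only if Hilbert's tenth problem for that field is decidable.
\end{abstract}

\maketitle

\section{Introduction}

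The Wasserstein distances between finitely presented one-parameter persistence modules are computed by finding an optimal matching of their barcodes. With two or more parameters there are no barcodes to match. Bubenik, Scott, and Stanley~\cite{BSS} found a definition that does not need them. Let $\abs{M}$ denote the integral of the Hilbert function of a persistence module $M$. Charge each morphism $f$ the amount $\abs{\ker f}+\abs{\operatorname{coker} f}$, and let $d(M,N)$ be the infimum of the total charge over zigzags of morphisms joining $M$ to $N$. This is the \emph{path metric}. For one parameter it is the $1$-Wasserstein distance~\cite{BSS}. Matching indecomposable summands with cost $d$ gives the \emph{algebraic Wasserstein distances} $W_q(d)$, for $1\le q\le\infty$.

The first open question in~\cite{BSS} asks for algorithms for these distances, and in particular whether the path metric between finitely presented two-parameter modules can be computed effectively. We answer this question.

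Fix a finite field $K$ and a finite indexing category, with the counting measure. The main examples are acyclic quivers and \emph{grids} $[n_1]\times\cdots\times[n_k]$, where $[j]$ is a chain with $j\geq 2$ elements. Up to reordering the factors, all grids are \emph{wild} except for the chains, the grids $[2]\times[j]$ with $j\le5$, $[3]\times[3]$, and $[2]\times[2]\times[2]$. For modules $M$ and $N$, put $n=\abs M+\abs N$. Then $d(M,N)=0$ if $M\cong N$, and $1\le d(M,N)\le n$ otherwise. Isomorphism can be tested in polynomial time, so $d$ can be approximated within a factor of $n$. Our main result is that the exponent of $n$ cannot be lowered.

\begin{theorem}[Theorem~\ref{thm:wild}]\label{intro:wild}
Fix a finite field, a wild grid or wild acyclic quiver, and $0<\eps<\frac12$. It is NP-hard to distinguish pairs of modules with
\[
d(M,N)\le n^{\eps}\qquad\text{from those with}\qquad d(M,N)\ge n^{1-\eps},
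\]
even if $M$ and $N$ are indecomposable. The same holds for $W_q(d)$, for each $1\le q\le\infty$.
\end{theorem}

Thus the problem is already this hard for two-parameter modules on a grid with twelve points. The hypothesis of wildness is needed.

\begin{theorem}[Proposition~\ref{prop:finite} and Theorem~\ref{thm:tame}]
Fix a finite field. For a fixed indexing category of finite representation type, the path metric can be computed in polynomial time. For a fixed acyclic Euclidean quiver, it can be approximated within a factor of $O(n^{2/3})$ in polynomial time.
\end{theorem}

Together these results give a dichotomy.

\begin{corollary}
Assume $\mathrm{P}\neq\mathrm{NP}$. Over a finite field, a finite acyclic quiver is wild if and only if there is no $\eps>0$ for which its path metric can be approximated within a factor of $O(n^{1-\eps})$ in polynomial time.
\end{corollary}

Next we drop all bounds on the running time. Whether any algorithm exists then depends on the arithmetic of the field.

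\begin{theorem}[Theorem~\ref{thm:h10}]
The path metric between finitely presented two-parameter persistence modules over a field $K$ is computable if and only if the solvability in $K$ of systems of polynomial equations is decidable.
\end{theorem}

So there is an algorithm over finite fields, $\R$, and $\mathbb C$. There is none over $\Q(t)$~\cite{Denef}, or over $\F_p(t)$ for odd $p$~\cite{Pheidas}. Over $\Q$ the question is equivalent to Hilbert's tenth problem for the rational numbers.

The second open question in~\cite{BSS} concerns stability. Call a metric \emph{stable} if adding or removing one cell at one index of a filtration moves its homology by at most one.

\begin{theorem}[Theorem~\ref{thm:universal} and Corollary~\ref{cor:nogo}]
For a finite poset and the field $\F_p$, the path metric is the largest stable metric. On a wild grid, unless $\mathrm P=\mathrm{NP}$, every stable metric that is computable in polynomial time is at most $n^\eps$ on infinitely many pairs at path distance at least $n^{1-\eps}$.
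\end{theorem}

We describe the idea behind Theorem~\ref{intro:wild}. A cheap zigzag yields linear maps that commute with the structure maps up to errors of small rank. On a fixed grid with the counting measure, we cannot enforce an equation exactly by giving it a large weight. In particular, we cannot impose useful linear conditions on a matrix of small rank, since the permitted errors are as large as the matrix. We therefore store a satisfying assignment in a matrix of \emph{large} rank. The assignment determines the pole of a rational function, and the matrix is multiplication by this function on $K[x]/(x^L-1)$. Being a multiplication operator, coming from a rational function of small degree, and satisfying a linear equation in $a(x)$ and $a(x^p)$ can all be tested in a way that tolerates errors of rank almost $L$.

\subsubsection*{Open questions}

Our results leave out exactly three grids, the tame grids $[2]\times[5]$, $[3]\times[3]$, and $[2]\times[2]\times[2]$. We do not know whether the path metric of a Euclidean quiver can be computed exactly in polynomial time. In characteristic zero we prove that exact computation is NP-hard when the grid is allowed to grow, but we do not prove an analogue of Theorem~\ref{intro:wild}.

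\subsubsection*{Related work}

Bjerkevik, Botnan, and Kerber~\cite{BBK} proved that it is NP-hard to approximate the two-parameter interleaving distance within a factor less than $3$. They also obtained hardness with factor $2$ for a distance induced by a noise system~\cite{Scolamiero}. Noise systems are equivalent to the amplitudes of Giunti, Nolan, Otter, and Waas~\cite{GNOW}, of which $\abs{\,\cdot\,}$ is an example. Bjerkevik and Botnan~\cite{BB} proved that exact computation of the presentation distances of Bjerkevik and Lesnick~\cite{BL} is NP-hard. They mention the distances of~\cite{BSS} but do not treat them. We know of no earlier result on the complexity of these distances.

Guruswami, Ren, and Tang~\cite{GRT} use moment matrices to prove strong inapproximability for the minimum rank in a space of matrices. There the linear constraints hold exactly, whereas ours may all be violated in small rank. Elek~\cite{Elek} and Eckert~\cite{Eckert} study modules up to changes of small dimension and relate this to representation type.

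Several ingredients of our proofs have earlier sources. The encoding of many variables in one element of a finite field is used by Kipnis and Shamir~\cite{KS}. The operators $\Lambda_i$ in Section~\ref{sec:mahler} are the Cartier operators from the theory of automatic sequences, and our test for rationality is a finite form of Kronecker's theorem on Hankel matrices. Statements like Lemma~\ref{lem:rigid} are studied by Kazhdan and Polishchuk~\cite{KP}. Gregory and Prest~\cite{GP} invert representation embeddings as we do in Lemma~\ref{lem:functor}. Theorem~\ref{thm:h10} is in the spirit of Reineke's theorem on quiver Grassmannians~\cite{Reineke}. Theorem~\ref{thm:universal} is modeled on the cellular stability theorem of Skraba and Turner~\cite{ST} and the universality theorems in~\cite{Lesnick,BL}.

\subsubsection*{Outline of the paper}

Section~\ref{sec:background} fixes our conventions. Section~\ref{sec:rank} relates the path metric to ranks of matrices. In Section~\ref{sec:mahler} we encode satisfiability first in functional equations and then in rank conditions. Section~\ref{sec:wild} treats the wild case, and Section~\ref{sec:tame} treats the finite and Euclidean cases. Section~\ref{sec:applications} gives applications to finitely presented modules and to stable metrics.

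\section{Background}\label{sec:background}

In this section we collect the definitions and published results that we use.

\subsection{Persistence modules and the path metric}

Let $\cat P$ be a finite poset or the path category of a finite acyclic quiver. A \emph{module} is a functor $M$ from $\cat P$ to finite-dimensional $K$-vector spaces, and $\abs M=\sum_a\dim M(a)$. Such functors are the finite-dimensional modules over a finite-dimensional algebra. We define $d$ for any finite-dimensional algebra, using $\abs M=\dim_KM$. The \emph{cost} of a zigzag is the sum of $\abs{\ker f}+\abs{\operatorname{coker}f}$ over its morphisms $f$.

Call a morphism \emph{elementary} if it is a monomorphism with simple cokernel or an epimorphism with simple kernel. By taking images and composition series, we may refine any zigzag to one of the same cost that consists of elementary morphisms and isomorphisms. The metric $d$ is subadditive under direct sums, and
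\[
\bigl|\,\abs M-\abs N\,\bigr|\le d(M,N)\le\abs M+\abs N.
\]
If $M$ and $N$ have local endomorphism rings, then $W_q(d)(M,N)$ is the minimum of $d(M,N)$ and $\lVert(\abs M,\abs N)\rVert_q$~\cite[Section 5.3]{BSS}. Hence for such modules
\begin{equation}\label{eq:W}
\tfrac12 d(M,N)\le W_q(d)(M,N)\le d(M,N).
\end{equation}

\subsection{Representation type}

A quiver is \emph{wild} if some component of its underlying graph is neither Dynkin nor Euclidean. Dynkin quivers have \emph{finite type}, that is, they have finitely many indecomposable modules~\cite{Gabriel}. So do the grids $[2]\times[j]$ with $j\le4$~\cite{EH}. See~\cite{BBOS} for the representation types of two-parameter grids. Let $\Theta$ be the quiver with two vertices and four parallel arrows.

\begin{theorem}[\cite{Brenner,Ringel}]\label{thm:strict}
Let $Q$ be a wild acyclic quiver and let $K$ be a finite field. For some finite extension $K'$ of $K$, there is an exact, fully faithful, $K$-linear functor from the finite-dimensional representations of $\Theta$ over $K'$ to those of $Q$ over $K$.
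\end{theorem}

\subsection{Computation}

Modules are given by the matrices of their structure maps. An algorithm \emph{approximates $d$ within a factor $f(n)$} if its output lies between $d(M,N)$ and $f(n)d(M,N)$. Over a fixed finite field, one can test modules for isomorphism and decompose them into indecomposables in polynomial time~\cite{CIK}. For a fixed prime $p$, one can construct $\F_{p^m}$ in time polynomial in $m$~\cite{Shoup}. All of our reductions are deterministic.

The letter $C$ denotes positive constants that depend only on the field and the fixed indexing category. In Sections~\ref{sec:mahler}--\ref{sec:tame}, the field $K$ is finite of characteristic $p$, and $\Omega$ is its algebraic closure. We put $\ell=3$ if $p=2$, and $\ell=2$ otherwise.

\section{Path metrics and rank}\label{sec:rank}

In this section we compare the path metrics of different indexing categories, and we translate zigzags into rank conditions.

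\subsection{Change of indexing category}

\begin{lemma}\label{lem:functor}
Let $F$ be a right exact, fully faithful, $K$-linear functor between the categories of finite-dimensional modules over two finite-dimensional algebras. There is a constant $c>0$ such that for all $M$ and $N$,
\[
c^{-1}d(M,N)\le d(FM,FN)\le c\,d(M,N).
\]
In particular, $c^{-1}\abs M\le\abs{FM}\le c\abs M$.
\end{lemma}

\begin{proof}
We have $F\cong T\otimes-$ for a finite-dimensional bimodule $T$, and $F$ has the right adjoint $G=\Hom(T,-)$. Let $f$ be an elementary morphism, with simple kernel or cokernel $S$. By the long exact sequences, the cost of $Ff$ is at most $\abs{T\otimes S}+\abs{\Tor_1(T,S)}$. There are finitely many simple modules, so $F$ is Lipschitz. The same argument, with $\Hom(T,S)$ and $\Ext^1(T,S)$, shows that $G$ is Lipschitz. Since $F$ is fully faithful, $GFM\cong M$ for all $M$. The last statement is the case $N=0$.
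\end{proof}

For a fixed $F$ over a finite field, the module $FM=T\otimes M$ can be computed in polynomial time.

\begin{lemma}\label{lem:grids}
For each wild grid $\cat P$, there are a wild acyclic quiver $Q$ and a right exact, fully faithful, $K$-linear functor from $Q$-modules to $\cat P$-modules.
\end{lemma}

\begin{proof}
Write $[j]=\{0,\dots,j-1\}$. Every wild grid contains one of the following four grids as a full subposet. In each we select a full subposet.
\[
\begin{array}{ll}
{[2]\times[6]}: & 01,\ 02,\ 04,\ 05,\ 10,\ 12,\ 13\\
{[3]\times[4]}: & 01,\ 10,\ 11,\ 21,\ 12,\ 13\\
{[2]\times[2]\times[3]}: & 100,\ 010,\ 001,\ 110,\ 101,\ 011,\ 002\\
{[2]\times[2]\times[2]\times[2]}: & 1000,\ 0100,\ 0010,\ 1100,\ 1010,\ 0110,\ 0011
\end{array}
\]
In each case the Hasse quiver $Q$ has at most one directed path between any two vertices, so the subposet is the path category of $Q$. The graph of $Q$ is obtained by attaching a leaf to $\tilde D_5$, $\tilde D_4$, $\tilde A_5$, and $\tilde A_5$, respectively. So $Q$ is wild. Left Kan extension along the inclusion of a full subposet is right exact and fully faithful.
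\end{proof}

\subsection{Approximate embeddings}

In this subsection a quiver may have loops and oriented cycles.

\begin{definition}
Let $M$ and $N$ be representations of a finite quiver. A \emph{$k$-embedding} $g:M\to N$ consists of linear maps $g_a:M(a)\to N(a)$ such that $\dim\ker g_a\le k$ for each vertex $a$, and
$\rk(g_bM(\alpha)-N(\alpha)g_a)\le k$
for each arrow $\alpha:a\to b$. It is \emph{invertible} if every $g_a$ is invertible.
\end{definition}

\begin{lemma}\label{lem:embedding}
If $d(M,N)\le k$, then there is a $k$-embedding $M\to N$.
\end{lemma}

\begin{proof}
The composite of a $k$-embedding and a $k'$-embedding is a $(k+k')$-embedding. So it suffices to treat a single monomorphism or epimorphism $f$ of cost $k$. If $f$ goes from $M$ to $N$, take $g=f$. If $f:N\to M$ is a monomorphism, let $g_a$ be a linear retraction of $f_a$. Then $g_bM(\alpha)-N(\alpha)g_a$ vanishes on the image of $f_a$. If $f:N\to M$ is an epimorphism, let $g_a$ be a linear section of $f_a$. Then the same difference takes values in $\ker f_b$. In both cases $\dim\ker g_a\le k$.
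\end{proof}

Let $Q$ be a quiver whose vertices and arrows number $s$ in total. For a representation $M$ of $Q$, put $U=\bigoplus_aM(a)$. Let $A_1,\dots,A_s\in\End U$ be the projections onto the spaces $M(a)$, together with the maps $M(\alpha)$ extended by zero. Let $S$ be the shift on $K^s$, with $Se_i=e_{i+1}$ and $Se_s=0$. Define a representation $\widehat M$ of $\Theta$ by placing $K^s\otimes U$ at both vertices and using the maps
\[
1,\qquad S\otimes1,\qquad S^{\top}\otimes1,\qquad \operatorname{diag}(A_1,\dots,A_s).
\]
Since $S$ and $S^\top$ generate the full matrix algebra, the functor $M\mapsto\widehat M$ is fully faithful. Also $\abs{\widehat M}=2s\abs M$.

\begin{proposition}\label{prop:hat}
Let $M$ and $N$ be representations of $Q$.
\begin{enumerate}
\item If there is an invertible $k$-embedding $M\to N$, then $d(\widehat M,\widehat N)\le2sk$.
\item If $d(\widehat M,\widehat N)\le k$, then there is a $15s^2k$-embedding $M\to N$.
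\end{enumerate}
\end{proposition}

\begin{proof}
Let $B_1,\dots,B_s$ be the operators associated to $N$.

(1) Identify the spaces of $M$ and $N$ using the embedding. Then $\widehat M$ and $\widehat N$ differ only in the fourth map, and the difference has rank at most $sk$. Restricting the source space to the kernel of this difference gives a common submodule of codimension at most $sk$.

(2) Lemma~\ref{lem:embedding} gives a $k$-embedding $\widehat M\to\widehat N$. By the first arrow, its two components differ in rank at most $k$. So its source component $g$ intertwines each of the other three maps up to rank $2k$. The matrix unit $e_{i1}$ equals $S^{i-1}-S^iS^\top$. Suppressing the factor $\otimes 1$, we obtain $\rk(ge_{i1}-e_{i1}g)\le4sk$. Therefore
\[
g-\sum_ie_{i1}ge_{1i}=\sum_i(ge_{i1}-e_{i1}g)e_{1i}
\]
has rank at most $4s^2k$. The sum on the left has the form $1\otimes h$. It follows that $\dim\ker h\le5s^2k$ and that $\rk(hA_i-B_ih)\le10s^2k$ for all $i$.

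Let $g_a:M(a)\to N(a)$ be the diagonal blocks of $h$. If $A_i$ corresponds to an arrow $\alpha:a\to b$, then $g_bM(\alpha)-N(\alpha)g_a$ is a block of $hA_i-B_ih$. If $A_i$ corresponds to the vertex $a$, then $\ker g_a\cap\ker(hA_i-B_ih)\subseteq\ker h$. So $\dim\ker g_a\le15s^2k$.
\end{proof}

\subsection{Almost equivariant maps}

We will use the next lemma twice. It is important that its bound does not depend on the order of the group.

\begin{lemma}\label{lem:rigid}
Let $V$ be a finite-dimensional semisimple representation of a finite group $G$. Let $h\in\End_KV$ satisfy $\rk(gh-hg)\le k$ for all $g\in G$. Then there is a $G$-equivariant $h_0\in\End_KV$ with $\rk(h-h_0)\le2k$.
\end{lemma}

\begin{proof}
For subspaces $Z,Z'\subseteq V\oplus V$, put $\delta(Z,Z')=\dim Z+\dim Z'-2\dim(Z\cap Z')$. Let $W$ be the graph of $h$. Then $gW$ is the graph of $ghg^{-1}$, so $\delta(W,gW)\le2k$. Let $f(Z)$ be the average of $\delta(Z,gW)$ over $g\in G$. Since $(Z\cap gW)+(Z'\cap gW)\subseteq(Z+Z')\cap gW$, we have
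\[
f(Z+Z')+f(Z\cap Z')\le f(Z)+f(Z').
\]
Hence the minimizers of $f$ are closed under sums, and there is a largest minimizer $W_0$. Since $f$ is $G$-invariant, so is $W_0$. Thus $\delta(W_0,W)=f(W_0)\le f(W)\le2k$.

Let $Y=W_0\cap(0\oplus V)$, and let $W_1$ be an invariant complement of $Y$ in $W_0$. Then $W_1$ is the graph of an equivariant map defined on a subrepresentation of $V$. Extend this map to an equivariant map $h_0$ on $V$. Since $Y\cap W=0$, we have $\dim Y\le\dim W_0-\dim(W\cap W_0)$. Therefore
\[
\dim(W\cap W_1)\ge\dim(W\cap W_0)-\dim Y\ge\dim V-\delta(W_0,W).
\]
So $h$ and $h_0$ agree on a subspace of codimension at most $2k$.
\end{proof}

\section{Functional equations and rank conditions}\label{sec:mahler}

In this section we reduce satisfiability to a linear system for rational functions. We then express this system by rank conditions on matrices whose size we are free to choose.

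\subsection{Mahler systems}

The \emph{degree} of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. It is subadditive for sums and products.

\begin{definition}
A \emph{Mahler system} is a finite list of equations in unknown rational functions $a_j$. The right side of each equation is an element of $\F_p$. The left side is a nonempty sum of terms $c\,x^ia_j(x)$ and $c\,x^ia_j(x^p)$, with $c\in\F_p^\times$ and $0\le i<p$. The \emph{size} of the system is the total number of terms. We assume that every unknown occurs in some term.
\end{definition}

\begin{proposition}\label{prop:mahler}
From a 3-CNF formula one can construct in polynomial time a Mahler system, of size $t$ say, with the following properties.
\begin{enumerate}
\item If the formula is satisfiable, then the system has a solution in $\F_p(x)$ in which every function has degree at most $t$.
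\item Otherwise, the system has no solution in $\Omega(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let the variables be $X_1,\dots,X_m$. Let $\beta_1,\dots,\beta_m$ be a basis of $\F_{p^m}$ over $\F_p$, and put $\xi_i(z)=\sum_{k<m}(\beta_iz)^{p^k}$. Since the trace form is nondegenerate, $(\xi_1,\dots,\xi_m)$ maps $\F_{p^m}$ bijectively to $\F_p^m$. A clause $\gamma$ is a disjunction of three conditions $X_i=\epsilon$, with $\epsilon\in\{0,1\}$. Let
\[
g_\gamma(z)=\sum_eg_{\gamma,e}z^e
\]
be the product of the three corresponding polynomials $\xi_i(z)-\epsilon$. It has at most $(m+1)^3$ terms, and its degree is less than $\kappa=p^{2m}$. A satisfying assignment gives a common root of the $g_\gamma$ in $\F_{p^m}$. Conversely, a common root $z\in\Omega$ gives a satisfying assignment: set $X_i=\xi_i(z)$ if this is $0$ or $1$, and set $X_i=0$ otherwise.

Each $a\in\Omega(x)$ has a unique expression
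\begin{equation}\label{eq:cartier}
a(x)=\sum_{i=0}^{p-1}x^i(\Lambda_ia)(x^p),\qquad \Lambda_ia\in\Omega(x).
\end{equation}
For $0\le e<\kappa$ with base $p$ digits $e_0,\dots,e_{2m-1}$, put $\Lambda^{e}=\Lambda_{e_{2m-1}}\cdots\Lambda_{e_0}$. On Laurent expansions, $\Lambda^e$ sends $\sum_j y_jx^j$ to $\sum_j y_{\kappa j+e}x^j$. With the convention $0^0=1$, we have
\begin{equation}\label{eq:pole}
\Lambda_i\frac1{1-zx}=\frac{z^i}{1-z^px},\qquad \Lambda^e\frac1{1-zx}=\frac{z^e}{1-z^\kappa x}.
\end{equation}
Call $a$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\Lambda^0a=a\qquad\text{and}\qquad\sum_eg_{\gamma,e}\Lambda^ea=0\quad\text{for every clause }\gamma.
\end{equation}
Our system asks for admissible functions $a$ and $b$ with $a-xb=1$. For each application of an operator $\Lambda_i$ in these conditions, we introduce $p$ new unknowns and one equation of the form~\eqref{eq:cartier}. This gives a system of polynomial size, with coefficients in $\F_{p^m}$.

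Suppose that $z\in\F_{p^m}$ is a common root of the $g_\gamma$. Then $z^\kappa=z$. By~\eqref{eq:pole}, the functions $a=1/(1-zx)$ and $b=za$ give a solution. Every unknown has the form $c/(1-z'x)$ with $c,z'\in\F_{p^m}$.

Now suppose that there is no common root, and let $a=\sum y_jx^j\in\Omega(x)$ be admissible. Then $y_j=y_{\kappa^ij}$ for all $i\ge0$, so $y_j=0$ for $j<0$. Since $a$ is defined over a finite field, the sequence $y_j$ is eventually periodic. Write its period as $p^kh$ with $p\nmid h$. For $j\ge1$ and large $i$,
\[
y_{j+h}=y_{\kappa^ij+\kappa^ih}=y_{\kappa^ij}=y_j.
\]
Hence $a=\sum_zw_z/(1-zx)$ for some $w_z\in\Omega$, where $z$ ranges over $0$ and the $h$-th roots of unity. The map $z\mapsto z^\kappa$ is injective, so the functions $1/(1-z^\kappa x)$ are linearly independent. By~\eqref{eq:pole} and~\eqref{eq:admissible}, $w_zg_\gamma(z)=0$ for all $z$ and $\gamma$. Thus $a=0$. Likewise $b=0$, and so $a-xb\neq1$.

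It remains to pass to coefficients in $\F_p$. Replace each unknown by $\sum_i\beta_ia_i$, where the $a_i$ are new unknowns. Expand the constants in the basis $\beta_1,\dots,\beta_m$, equate the coefficients of each $\beta_i$, and discard the equations $0=0$. Substitution of $x^p$ for $x$ is $\Omega$-linear, so a solution of the new system in $\Omega(x)$ gives a solution of the old one. In the other direction, multiplying the numerator and denominator of $c/(1-z'x)$ by the conjugates of the denominator shows that its coordinates in $\F_p(x)$ have degree at most $m$. Finally, $m\le t$.
\end{proof}

\subsection{From functions to matrices}

Fix a Mahler system of size $t$. Let $L>1$ be a power of $\ell$, and put $\lambda=\lceil\log_2L\rceil$. The ring $R=K[x]/(x^L-1)$ is a product of fields. We view its elements as functions on the set of $L$-th roots of unity in $\Omega$. The rank of multiplication by $a\in R$ is the number of these roots at which $a$ is nonzero.

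Let $X\in\End_KR$ be multiplication by $x$. Let $\Sigma$ be the automorphism $a(x)\mapsto a(x^p)$ of $R$. If $h$ is multiplication by $a(x)$, then $\Sigma h\Sigma^{-1}$ is multiplication by $a(x^p)$. Let $R'\subset R$ be the space of polynomials of degree less than $T=\lfloor L/2\rfloor$.

For each unknown $a_j$, take an unknown matrix $h_j\in\End_KR$. The \emph{tests} are the following expressions:
\begin{enumerate}
\item[(a)] $X^{2^i}h_j-h_jX^{2^i}$, for each $j$ and $0\le i<\lambda$;
\item[(b)] the composite $R'\hookrightarrow R\xrightarrow{h_j}R\to R/R'$, for each $j$;
\item[(c)] for each equation, its left side minus its right side, with $x$, $a_j(x)$, and $a_j(x^p)$ replaced by $X$, $h_j$, and $\Sigma h_j\Sigma^{-1}$.
\end{enumerate}

\begin{proposition}\label{prop:tests}
\leavevmode
\begin{enumerate}
\item If the system has a solution in $K(x)$ with all degrees at most $t$, then there are matrices $h_j$ for which every test has rank at most $2t^2$.
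\item Let $k\ge1$ be an integer with $(9p+6)t\lambda k<L$. If there are matrices $h_j$ for which every test has rank at most $k$, then the system has a solution in $K(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $a_j=P_j/Q_j$ in lowest terms. Let $\bar a_j\in R$ equal $a_j$ where $Q_j\neq0$, and $0$ elsewhere. Let $h_j$ be multiplication by $\bar a_j$. The tests (a) vanish. For every polynomial $w$ of degree less than $T-2t$, both $Q_j^2w$ and $\bar a_jQ_j^2w=P_jQ_jw$ lie in $R'$. So the tests (b) have rank at most $2t$. A test (c) is multiplication by a function that vanishes except at the poles of its terms, and there are at most $t^2$ of these.

(2) Each element of the cyclic group generated by $X$ is a product of at most $\lambda$ of the matrices $X^{2^i}$. So by (a) it commutes with $h_j$ up to rank $\lambda k$. By Lemma~\ref{lem:rigid}, $h_j$ differs in rank at most $2\lambda k$ from multiplication by some $\bar a_j\in R$. Put $k'=3\lambda k$. Our hypothesis says that $(3p+2)tk'<L$, and in particular $k'<T$.

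By (b), the space $Z=\{u\in R':\bar a_ju\in R'\}$ has dimension at least $T-k'$. So it contains a nonzero polynomial $u_0$ of degree at most $k'$, and a polynomial $u_1$ of degree at least $T-k'-1$. Put $v_i=\bar a_ju_i\in R'$. The polynomial $u_0v_1-u_1v_0$ is zero in $R$ and has degree less than $L$, so it is zero. Comparing degrees gives $\deg v_0\le2k'$. Thus $a_j=v_0/u_0$ has degree at most $2k'$, and it is defined and equal to $\bar a_j$ at all but at most $k'$ of the roots of unity.

Consider an equation of the system, and let $E\in K(x)$ be its left side minus its right side for these functions $a_j$. Then $E$ has degree at most $3ptk'$. Let $\bar E\in R$ be the same expression in the $\bar a_j$. By (c), $\bar E$ is nonzero at no more than $k+2t\lambda k\le tk'$ roots of unity. Since $\zeta\mapsto\zeta^p$ permutes the roots of unity, $E$ agrees with $\bar E$ at all but at most $tk'$ of them. So $E$ has at least $L-2tk'>3ptk'$ zeros. Therefore $E=0$.
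\end{proof}

\subsection{A single unknown matrix}

\begin{definition}
A \emph{rank problem} of dimension $D$ consists of injective linear maps $u_j:U_j\to K^D$, surjective linear maps $w_j:K^D\to W_j$, and linear maps $c_j:U_j\to W_j$, for $1\le j\le J$. Its \emph{constraints} are the expressions $w_jHu_j-c_j$, and its \emph{value} is
\[
\min_{H\in\End K^D}\ \max_j\ \rk(w_jHu_j-c_j).
\]
\end{definition}

\begin{lemma}\label{lem:single}
Let $k_0$ be the minimum, over all choices of the $h_j$, of the largest rank of a test. In time polynomial in $t$ and $L$, one can construct a rank problem of dimension $bL$ with $O(b^2)$ constraints, where $b=O(t\lambda)$ is a power of $\ell$, whose value $k$ satisfies $k\le k_0\le5b^2k$.
\end{lemma}

\begin{proof}
Each test has the form $\sum_\tau\alpha_\tau h_{j(\tau)}\beta_\tau-c$, where the sum is nonempty, each $\alpha_\tau$ is surjective, and each $\beta_\tau$ is injective. There are $O(t\lambda)$ terms $\tau$ in all. Let $b$ be the least power of $\ell$ that is at least this number. View $H\in\End_K(R^b)$ as a block matrix, and assign to each term its own diagonal block. We use three kinds of constraints:
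\begin{itemize}
\item each off-diagonal block of $H$;
\item $H_{\tau\tau}+H_{\tau\tau'}-H_{\tau'\tau}-H_{\tau'\tau'}$, whenever $\tau\ne\tau'$ and $j(\tau)=j(\tau')$;
\item for each test, $wHu-c$, where $w$ is the block row of its $\alpha_\tau$ and $u$ is the block column of its $\beta_\tau$, both filled out with zeros.
\end{itemize}
All of these have the required form. Taking $H$ block diagonal with $H_{\tau\tau}=h_{j(\tau)}$ shows that $k\le k_0$.

Conversely, let $H$ attain the value $k$. Two diagonal blocks that belong to the same unknown differ in rank at most $3k$. So $H$ differs in rank at most $b^2k+3bk$ from a block diagonal matrix in which such blocks are equal. For this matrix the constraints of the third kind are the tests. Hence $k_0\le(b^2+3b+1)k\le5b^2k$.
\end{proof}

\section{Wild indexing categories}\label{sec:wild}

In this section we turn a rank problem into a pair of modules and prove the main theorem.

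\subsection{Modules from a rank problem}

Consider a rank problem of dimension $D=\ell^r$ with $J$ constraints, where $r\geq 1$. Identify $V=K^D$ with $(K^\ell)^{\otimes r}$. The group $G=\mathrm{GL}_\ell(\F_p)^r$ acts on $V$, and its image spans $\End_KV$. So $V$ is a simple representation whose equivariant endomorphisms are the scalars. Let $\Gamma\subseteq G$ be the union of the $r$ factors. It has $O(r)$ elements, and each element of $G$ is a product of $r$ of them. Choose a linear section $\sigma_j$ of each $w_j$.

We define two representations $M$ and $N$ of a quiver with vertices $\mathsf x,\mathsf y,1,\dots,J$. Both have the space $V$ at $\mathsf x$, the space $V\oplus V$ at $\mathsf y$, and the space $U_j\oplus\ker w_j$ at $j$. The arrows are as follows.
\begin{itemize}
\item For each $g\in\Gamma$ there is a loop at $\mathsf x$, which acts by $g$.
\item There is an arrow $\mathsf y\to\mathsf x$, which acts by $(v,v')\mapsto v$.
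\item There is an arrow $\mathsf x\to\mathsf y$, which acts by $v\mapsto(0,v)$.
\item For each $j$ there is an arrow $j\to\mathsf y$. It acts by $(v,y)\mapsto(u_jv,\,y)$ in $M$, and by $(v,y)\mapsto(u_jv,\,\sigma_jc_jv+y)$ in $N$.
\end{itemize}
The quiver has $O(J+r)$ vertices and arrows, and $D\le\abs M=\abs N\le(2J+3)D$.

\begin{proposition}\label{prop:modules}
The representations $M$ and $N$ have local endomorphism rings.
\begin{enumerate}
\item If the rank problem has value at most $k$, then there is an invertible $k$-embedding $M\to N$.
\item If there is a $k$-embedding $M\to N$, then the value is at most $(2r+2)k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be an endomorphism of $M$ or of $N$. By the loops, $g_{\mathsf x}$ is a scalar $\nu$. By the arrows between $\mathsf x$ and $\mathsf y$, the map $g_{\mathsf y}-\nu$ vanishes on $0\oplus V$ and has its image in $0\oplus V$. So its square is zero. The arrows $j\to\mathsf y$ act injectively, so $(g-\nu)^2=0$. Thus every endomorphism is invertible or nilpotent, and the endomorphism ring is local.

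(1) Let $H$ attain the value. Put
\[
g_{\mathsf x}=1,\qquad g_{\mathsf y}(v,v')=(v,Hv+v'),\qquad g_j(v,y)=\bigl(v,\ y+(1-\sigma_jw_j)Hu_jv\bigr).
\]
These maps are invertible, and they commute with the first three kinds of arrow. For the arrow $j\to\mathsf y$, the two composites differ by $(v,y)\mapsto(0,\sigma_j(w_jHu_j-c_j)v)$, which has rank at most $k$.

(2) Let $g$ be a $k$-embedding. Then $g_{\mathsf x}$ commutes with each element of $G$ up to rank $rk$. By Lemma~\ref{lem:rigid}, $\rk(g_{\mathsf x}-\nu)\le2rk$ for some scalar $\nu$. If $\nu=0$, then $D\le(2r+1)k$, since $\dim\ker g_{\mathsf x}\le k$. The value is at most $D$, so we are done. Otherwise we rescale $g$ so that $\nu=1$.

Write $g_{\mathsf y}(v,0)=(Av,Hv)$. The arrow $\mathsf y\to\mathsf x$ shows that $\rk(A-1)\le(2r+1)k$. Fix $j$, and write $g_j(v,0)=(Bv,B'v)$, so that $w_jB'=0$. For all $v$ in a subspace of $U_j$ of codimension at most $(2r+2)k$, we have
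\[
Au_jv=u_jv,\qquad Au_jv=u_jBv,\qquad Hu_jv=\sigma_jc_jBv+B'v,
\]
where the last two equations come from the arrow $j\to\mathsf y$. Since $u_j$ is injective, the first two give $Bv=v$. Applying $w_j$ to the third gives $w_jHu_jv=c_jv$.
\end{proof}

\subsection{The inapproximability theorem}

\begin{theorem}\label{thm:wild}
Let $K$ be a finite field, let $\cat P$ be a wild grid or a wild acyclic quiver, and let $0<\eps<\frac12$. From a 3-CNF formula one can construct in polynomial time indecomposable $\cat P$-modules $M$ and $N$ with the following properties, where $n=\abs M+\abs N$.
\begin{enumerate}
\item If the formula is satisfiable, then $d(M,N)$ and all $W_q(d)(M,N)$ are at most $n^\eps$.
\item Otherwise, all of these distances are at least $n^{1-\eps}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:strict} and Lemma~\ref{lem:grids} give a finite field $K'$ and a right exact, fully faithful functor $F$ from representations of $\Theta$ over $K'$ to $\cat P$-modules over $K$. We carry out the preceding constructions over $K'$. Measuring dimensions over $K$ changes them by a constant factor.

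Let $t$ be the size of the Mahler system from Proposition~\ref{prop:mahler}. Let $L$ be the least power of $\ell$ that exceeds both $t^{14/\eps}$ and a constant $L_0$, to be chosen below. Put $\theta=t\lambda$. Lemma~\ref{lem:single} gives a rank problem with $b=O(\theta)$, $J=O(\theta^2)$, and $r=O(\theta)$. Proposition~\ref{prop:modules} gives representations $M_0$ and $N_0$ of a quiver with $s=O(\theta^2)$ vertices and arrows. Put
\[
M=F\widehat{M_0},\qquad N=F\widehat{N_0}.
\]
For fixed $\eps$, this takes polynomial time. Both functors are fully faithful, so $M$ and $N$ have local endomorphism rings. By Lemma~\ref{lem:functor},
\[
L/C\le n\le C\theta^5L.
\]

Suppose that the formula is satisfiable. By Proposition~\ref{prop:tests}(1) and Lemma~\ref{lem:single}, the rank problem has value at most $2t^2$. By Propositions~\ref{prop:modules}(1) and~\ref{prop:hat}(1) and Lemma~\ref{lem:functor},
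\[
d(M,N)\le Cst^2\le C\theta^4.
\]

Suppose that the formula is not satisfiable. By Lemma~\ref{lem:functor} and Propositions~\ref{prop:hat}(2) and~\ref{prop:modules}(2), the rank problem has value at most $Crs^2d(M,N)$. By Lemma~\ref{lem:single}, there are matrices for which every test has rank at most $C\theta^7d(M,N)$. The Mahler system has no solution, so Proposition~\ref{prop:tests}(2) gives
\[
L\le C\theta\max\bigl(1,\theta^7d(M,N)\bigr).
\]

Finally, $\theta^{13}\le L^{13\eps/14}\lambda^{13}$. So by choosing $L_0$ large we can make $\theta^{13}/L^\eps$ smaller than any given constant. Then $d(M,N)\le n^\eps$ in the first case, and $d(M,N)\ge2n^{1-\eps}$ in the second. The statements about $W_q(d)$ follow from~\eqref{eq:W}.
\end{proof}

\section{Finite and Euclidean type}\label{sec:tame}

In this section we give algorithms for the remaining quivers. The path metric is additive over connected components, so we may treat the components separately.

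\subsection{Finite type}

\begin{proposition}\label{prop:finite}
If $\cat P$ has finite representation type, then $d$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
A module is determined by the multiplicities $m_X$ of the finitely many indecomposables $X$. Along a zigzag from $M$ to $N$ of cost at most $n$, every module has dimension at most $2n$. There are polynomially many such modules up to isomorphism.

An elementary monomorphism is the kernel of a nonzero map $\bigoplus_XX^{m_X}\to S$, with $S$ simple. After we act by $\prod_X\mathrm{GL}_{m_X}(K)$, this map vanishes on all but at most $\dim\Hom(X,S)$ copies of each $X$. So the monomorphism is the direct sum of an identity map and a morphism from a fixed finite list. The same holds for elementary epimorphisms, by duality. Hence we can list all elementary steps between modules of dimension at most $2n$, and find a shortest path in the resulting graph.
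\end{proof}

\subsection{Euclidean quivers}

Let $Q$ be a connected acyclic Euclidean quiver. We use the following standard description of its modules~\cite{GL}; see~\cite{CK} for weighted projective lines over arbitrary fields. The bounded derived category of $Q$-modules is equivalent to that of coherent sheaves on a weighted projective line. Regular modules correspond to torsion sheaves, and tubes correspond to closed points. Every other indecomposable module corresponds to a shift of an indecomposable vector bundle.

Write $E(k)$ for the twist of $E$ by $k$ times the canonical element. Twisting fixes each torsion sheaf up to isomorphism, and it has finitely many orbits on the indecomposable bundles. The bundle $\cO(1)$ has two sections $u$ and $v$ without a common zero. A torsion sheaf with at most one indecomposable summand at each point is a quotient of a line bundle.

For $k\ge0$, let $G_k$ be the regular module $\cO/u^k\cO(-k)$. If $j\le k$ then $G_j$ is a quotient of $G_k$, so $d(G_j,G_k)=\abs{G_k}-\abs{G_j}$. Call a module a \emph{piece} if it is indecomposable, or if it is a direct sum of indecomposable regular modules from distinct tubes.

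\begin{lemma}\label{lem:pieces}
If $M$ is a direct sum of $r$ pieces, then $d(M,G_k)\le Cr$ for some $k$.
\end{lemma}

\begin{proof}
For an object $A$ of the derived category, let $HA$ be the direct sum of its homology $Q$-modules. Write $A\sim B$ if $d(HA,HB)\le C$. For an exact triangle $A\to B\to E\to A[1]$, the long exact sequence gives $d(HA,HB)\le\abs{HE}$. So if one term of a short exact sequence of sheaves comes from a fixed finite set, then the other two are related by $\sim$.

Since $G_k\cong\cO(k)/u^k\cO$, we obtain $\cO(-k)\sim G_k\sim\cO(k)$. The Koszul sequence of $u^j$ and $v^k$,
\[
0\to\cO\to\cO(j)\oplus\cO(k)\to\cO(j+k)\to0,
\]
then gives $G_j\oplus G_k\sim G_{j+k}$. So it suffices to treat a single piece.

Let $E$ be one of finitely many representatives of the indecomposable bundles up to twist, and let $e$ be its rank. For large $j$, the bundle $\cO(-j)^e$ embeds in both $E$ and $\cO^e$ with torsion cokernels. Twisting does not change these cokernels. Hence $E(k)\sim\cO(k)^e\sim G_{e\abs k}$ for all $k\in\Z$. This treats the nonregular pieces.

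A nonzero regular piece is a quotient $\mathcal L'/\mathcal L$ of line bundles. After twisting, $\mathcal L$ belongs to a fixed finite set. So the piece is related by $\sim$ to the indecomposable bundle $\mathcal L'$, and hence to some $G_k$.
\end{proof}

Let $m_X(M)$ denote the multiplicity of an indecomposable $X$ in $M$, and put
\[
h(M,N)=\max\left(\bigl|\,\abs M-\abs N\,\bigr|,\ \max_X\frac{\abs{m_X(M)-m_X(N)}}{\abs X}\right).
\]

\begin{theorem}\label{thm:tame}
For a Euclidean quiver,
\[
h(M,N)/C\le d(M,N)\le Cn^{2/3}h(M,N)^{1/3}.
\]
Hence $d$ can be approximated within a factor of $O(n^{2/3})$ in polynomial time.
\end{theorem}

\begin{proof}
For a simple module $S$ and any module $Y$, the spaces $\Hom(S,Y)$ and $\Ext^1(S,Y)$ have dimension at most $C\abs Y$. So an elementary morphism changes $\dim\Hom(-,Y)$ by at most $C\abs Y$. Let $0\to X''\to X'\to X\to0$ be the almost split sequence ending at $X$. If $X$ is projective, take $X'=\rad X$ and $X''=0$ instead. Then $\abs{X'},\abs{X''}\le C\abs X$, and
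\[
\dim\Hom(M,X)-\dim\Hom(M,X')+\dim\Hom(M,X'')
\]
equals $m_X(M)\dim(\End X/\rad\End X)$. This gives the first inequality.

For the second, put $h=h(M,N)$. If $h=0$ then $M\cong N$, so assume that $0<h\le n$. Remove a largest common direct summand from $M$ and $N$, leaving $M'$ and $N'$. Each indecomposable $X$ occurs at most $h\abs X$ times in $M'$. Let $\rho=(n/h)^{1/3}\geq 1$. At most $C\rho$ nonregular indecomposables have dimension at most $\rho$, and the same bound holds within each tube. At most $n/\rho$ summands of $M'$ have larger dimension. So $M'$ is a direct sum of at most
\[
C(h\rho^2+n/\rho)=2Cn^{2/3}h^{1/3}
\]
pieces, and so is $N'$. By Lemma~\ref{lem:pieces}, they lie within $Cn^{2/3}h^{1/3}$ of modules $G_j$ and $G_k$. The dimensions of $M'$ and $N'$ differ by at most $h$, so $d(G_j,G_k)\le Cn^{2/3}h^{1/3}$ as well. Since $d(M,N)\le d(M',N')$, the second inequality follows.

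The algorithm decomposes $M$ and $N$, computes $h$, and outputs the upper bound, rounded up. Since $d(M,N)$ is an integer, the first inequality shows that the output is at most $Cn^{2/3}d(M,N)$.
\end{proof}

\section{Applications}\label{sec:applications}

We now return to the two questions of~\cite{BSS}.

\subsection{Finitely presented multiparameter modules}

In this subsection $K$ is any field. We first describe the path metric $d_\mu$ on a finite poset whose elements have measures $\mu(a)\in(0,\infty]$. We use the convention $\infty\cdot0=0$.

\begin{lemma}\label{lem:subquotient}
The distance $d_\mu(M,N)$ is the minimum of
\[
\sum_a\mu(a)\bigl(\dim M(a)+\dim N(a)-2\dim E(a)\bigr)
\]
over the modules $E$ that are isomorphic to subquotients of both $M$ and $N$.
\end{lemma}

\begin{proof}
A common subquotient gives a zigzag with the displayed cost. Conversely, the image of a morphism is a common subquotient for which the sum equals the cost of the morphism. So it suffices to show that the minimum satisfies the triangle inequality.

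Let $E=U/V$ and $E'=U'/V'$ be subquotients of a module $B$. By the Zassenhaus lemma, the filtrations $0\subseteq V\subseteq U\subseteq B$ and $0\subseteq V'\subseteq U'\subseteq B$ have refinements with the same $3\times3$ array of factors. The middle row filters $E$, and the middle column filters $E'$. So the central factor $E''$ is a subquotient of both, and $\dim E''\ge\dim E+\dim E'-\dim B$ at every index. This gives the triangle inequality.
\end{proof}

Let $M$ and $N$ be finitely presented modules indexed by $\R^k$, with the Lebesgue measure. The grades of their generators and relations cut each axis into half-open intervals. The products of these intervals are the elements of a finite grid, and $M$ and $N$ are pulled back from modules $M_0$ and $N_0$ on this grid. Let $\mu(a)$ be the volume of the box $a$.

\begin{lemma}\label{lem:discrete}
We have $d(M,N)=d_\mu(M_0,N_0)$.
\end{lemma}

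\begin{proof}
Pulling back zigzags shows that $d(M,N)\le d_\mu(M_0,N_0)$. Conversely, consider a zigzag from $M$ to $N$ of finite cost $\int c$. Here $c(x)$ is the sum of the dimensions at $x$ of its kernels and cokernels.

Truncate the unbounded intervals so that each truncated unbounded box has volume greater than $\int c$. Let $\mu'(a)$ be the volume of $a$ after truncation. Choose a point uniformly and independently from each of the resulting intervals. These choices give a point $x_a$ in each box, and the points $x_a$ form a copy of the grid. The expected value of $\sum_a\mu'(a)c(x_a)$ is at most $\int c$. Fix a choice for which the sum is at most $\int c$. Then $c(x_a)=0$ for each unbounded box $a$. So the restriction of the zigzag to the points $x_a$ joins $M_0$ to $N_0$ with cost at most $\int c$.
\end{proof}

A module on a two-parameter grid defines a finitely presented module on $\R^2$: replace each index by a unit square and extend by zero. By the last two lemmas, this preserves the path metric. So Theorem~\ref{thm:wild} holds for finitely presented modules on $\R^2$ that have integer grades and are supported in $[0,3)\times[0,4)$.

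\begin{theorem}\label{thm:h10}
Let $K_0$ be a computable subfield of $K$. The following are equivalent.
\begin{enumerate}
\item There is an algorithm that computes $d(M,N)$ for modules over $K$ indexed by $\R^2$, given finite presentations with rational grades and coefficients in $K_0$.
\item There is an algorithm that decides whether a finite system of polynomial equations over $K_0$ has a solution in $K$.
\end{enumerate}
If (2) holds, then (1) holds for any number of parameters. For every $K$, the problem in (1) is NP-hard, even with coefficients in the prime field.
\end{theorem}

\begin{proof}
Assume (2). By Lemmas~\ref{lem:subquotient} and~\ref{lem:discrete}, it suffices to decide, for each of finitely many choices of dimension vectors, whether there is a diagram
\[
M_0\hookleftarrow U\twoheadrightarrow E\twoheadleftarrow U'\hookrightarrow N_0.
\]
This is a system of polynomial equations in the entries of the structure maps, the four morphisms, and pointwise one-sided inverses of these morphisms.

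For the converse, consider a polynomial system. By adding variables, we may assume that it has unknowns $z_1,\dots,z_D$, and that it consists of nonconstant linear equations and of equations $z_az_b=z_c$ with $a,b,c$ distinct. We express it by conditions on a $D\times D$ matrix $H$ of the form
\begin{equation}\label{eq:singular}
w_jHu_j-c_j\ \text{ is singular},\qquad 1\le j\le J,
\end{equation}
where $u_j$ is injective, $w_j$ is surjective, and $c_j$ is square. Conditions of size one force $H=\operatorname{diag}(z_1,\dots,z_D)$. A linear equation is then a condition of size one in which $u_j$ is a column of ones. For $z_az_b=z_c$, let $w_j$ have rows $e_a+e_c$ and $e_b$, and let $u_j$ have columns $e_a$ and $e_b+e_c$. For a suitable $c_j$,
\[
w_jHu_j-c_j=\begin{pmatrix}z_a&z_c\\1&z_b\end{pmatrix}.
\]

Consider the poset with incomparable elements $0,1,\dots,J$ and a greatest element $*$. Let $M(*)=K^D\oplus K^D$, with the subspaces
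\[
M(0)=0\oplus K^D,\qquad M(j)=\{(u_jv,y):w_jy=c_jv\}.
\]
Condition~\eqref{eq:singular} says that the graph of $H$ meets $M(j)$ nontrivially. Let $N(0)=N(*)=K^D$ with the identity map, and let $N(j)=K$ with the zero map to $N(*)$.

We claim that $H$ exists if and only if $N$ is a subquotient of $M$. Given $H$, shrink each $M(j)$ with $j\geq 1$ to a line in the graph of $H$, and then divide $M(*)$ by this graph. The result is $N$. Conversely, let $N\cong U/V$ with $V\subseteq U\subseteq M$. Then $U(0)=M(0)$ and $V(*)\cap M(0)=0$. So $V(*)$ lies in the graph of some $H$. For $j\geq 1$, the space $U(j)$ is nonzero and is contained in $V(*)$. This proves the claim.

Now define modules on $\R^2$ that are constant on unit squares. For $0\le a,b\le J$, put $M(a)$ on the square $(a,b)$ if $a+b=J$, and put $M(*)$ there if $a+b>J$. Put zero everywhere else, and do the same for $N$. This construction is exact. Restriction to the squares $(a,J-a)$ and $(J,J)$ is also exact, and it recovers the original modules. So the claim holds for the new modules, which we again call $M$ and $N$. By Lemmas~\ref{lem:subquotient} and~\ref{lem:discrete}, $N$ is a subquotient of $M$ if and only if $d(M,N)=\abs M-\abs N$. Thus (1) implies (2).

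Satisfiability can be written as a system of cubic equations over the prime field. For such systems the reduction takes polynomial time, which gives the last statement.
\end{proof}

\subsection{Stable metrics}

Let $\cat P$ be a finite poset and let $K=\F_p$. A \emph{filtration} $X$ of a finite CW complex is an increasing family of subcomplexes $X_a$, indexed by $\cat P$. For two filtrations of the same complex, let $\Delta(X,X')$ be the number of pairs $(a,\sigma)$ such that the cell $\sigma$ lies in exactly one of $X_a$ and $X'_a$. As in~\cite{BSS}, a metric on modules must vanish on isomorphic pairs and may vanish on others. Say that a metric $d'$ is \emph{stable} if
\[
d'(H_iX,H_iX')\le\Delta(X,X')
\]
for all $i$, $X$, and $X'$.

\begin{theorem}\label{thm:universal}
The path metric is the largest stable metric.
\end{theorem}

\begin{proof}
Consider the zigzag $H_iX\leftarrow H_i(X\cap X')\to H_iX'$. By the long exact sequence of a pair, the kernel and cokernel of the first map at $a$ have total dimension at most the number of cells of $X_a$ that are not in $X'_a$. The second map is treated in the same way. So $d$ is stable.

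Let $d'$ be stable. It suffices to realize the source and target of each elementary morphism as $H_1$ of two filtrations with $\Delta=1$. A presentation of a module $B$ gives a filtration $X$ with $H_1X\cong B$. It has one vertex, a loop for each generator, and a $2$-cell for each relation. Each loop and $2$-cell is present from its grade onward. A $2$-cell is attached only along the loops that occur in its relation with nonzero coefficient.

Suppose that $B\to B'$ is an epimorphism whose simple kernel is spanned by $z\in B(a)$. Attach one more $2$-cell along a loop representing $z$. If this cell is present at the indices $b>a$, then $H_1$ is $B$. If it is present at the indices $b\ge a$, then $H_1$ is $B'$.

Suppose that $B'\subset B$ has a simple cokernel, supported at $a$. Present $B$ using generators of $B'$ and one further generator $z\in B(a)$. No relation that is present at $a$ involves $z$. So we may remove the loop $z$ from $X_a$, and the resulting filtration has $H_1\cong B'$.
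\end{proof}

\begin{corollary}\label{cor:nogo}
Assume $\mathrm P\ne\mathrm{NP}$. Let $d'$ be a rational-valued stable metric on a wild grid that is computable in polynomial time. For each $0<\eps<\frac12$, there are pairs of modules with $n$ arbitrarily large such that
\[
d'(M,N)\le n^\eps\qquad\text{and}\qquad d(M,N)\ge n^{1-\eps}.
\]
\end{corollary}

\begin{proof}
By decreasing $\eps$, we may assume that it is rational. By Theorem~\ref{thm:universal}, $d'\le d$. So $d'(M,N)\le n^\eps$ for each pair that Theorem~\ref{thm:wild} assigns to a satisfiable formula. If the conclusion failed, then $d'(M,N)>n^\eps$ for all but finitely many of the pairs assigned to unsatisfiable formulas. Evaluating $d'$ would then decide satisfiability in polynomial time.
\end{proof}

\end{document}
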